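\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof for the NLS with combined terms]
{A direct proof of the dichotomy for the 3D radial NLS with combined terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Xu and Zhao on scattering and blow-up below the threshold energy for radial $H^1(\R^3)$ solutions of
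\[
iu_t+\Delta u=-|u|^4u+|u|^2u .
\]
The earlier proofs of scattering rest on the Kenig--Merle theorem for the energy-critical equation, and hence on concentration compactness. The present proof uses neither, and it needs no stability theory. A virial identity at the parabolic scale shows that, at the end of its lifespan, the solution approaches a fixed function in $L^6$ on time average. An elementary estimate of the Duhamel integral turns this into global existence and scattering.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of the Cauchy problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
iu_t+\Delta u&=f(u):=-|u|^4u+|u|^2u,\qquad (t,x)\in\R\times\R^3,\\
u(0)&=u_0\in H^1(\R^3).
\end{aligned}\right.
\end{equation}
The quintic term is focusing and energy-critical, while the cubic term is defocusing and subcritical. Writing $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, the conserved mass and energy are
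\[
M(u)=\frac12\|u\|_2^2,\qquad
E(u)=\frac12\|\nabla u\|_2^2-\frac16\|u\|_6^6+\frac14\|u\|_4^4 .
\]

Equations with two power nonlinearities were studied systematically by Tao, Visan and Zhang \cite{TVZ}, who left open the dynamics of \eqref{NLS} below the threshold energy. The model for this question is the equation
\begin{equation}\label{critical}
iu_t+\Delta u=-|u|^4u,
\end{equation}
with energy $E^c(u)=\frac12\|\nabla u\|_2^2-\frac16\|u\|_6^6$ and ground state
\[
W(x)=\big(1+|x|^2/3\big)^{-1/2},\qquad -\Delta W=W^5 .
\]
Kenig and Merle \cite{KM} proved by concentration compactness that radial solutions of \eqref{critical} scatter if their energy and kinetic energy are less than those of $W$. Proofs without symmetry, again by concentration compactness, appear in the recent preprints \cite{CH,SZ}.

Miao, Xu and Zhao \cite{MXZ} settled the radial problem for \eqref{NLS}. Their result is stated in terms of the virial functional and the threshold
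\begin{gather}
K(v)=2\|\nabla v\|_2^2-2\|v\|_6^6+\frac32\|v\|_4^4,\notag\\
m=\inf\big\{E(v)\ \big|\ v\in H^1(\R^3),\ v\ne0,\ K(v)=0\big\}.\label{m}
\end{gather}

\begin{proposition}[\cite{MXZ}]\label{P:threshold}
One has $m=E^c(W)$, and the infimum in \eqref{m} is not attained.
\end{proposition}

Let $\KKK^+$ and $\KKK^-$ be the sets of radial $v\in H^1(\R^3)$ with $E(v)<m$ for which $K(v)\ge0$ and $K(v)<0$, respectively.

\begin{theorem}[{\cite[Theorem 1.3]{MXZ}}]\label{T:main}
Let $u$ be the solution of \eqref{NLS}, with maximal interval of existence $I$.
\begin{enumerate}
\item[\rm(a)] If $u_0\in\KKK^+$, then $I=\R$ and there are $u_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0 .
\]
\item[\rm(b)] If $u_0\in\KKK^-$, then $u$ blows up in finite time in both directions, that is, $I$ is bounded.
\end{enumerate}
\end{theorem}

The difficult part is (a). In \cite{MXZ} it is proved by constructing a minimal non-scattering solution. This takes a stability theory, linear and nonlinear profile decompositions, and the Kenig--Merle theorem for the profiles that concentrate. The simplest proof known to us is due to C.~Xu and T.~Zhao \cite{XZ}, who replace the minimal solution by the virial--Morawetz method of Dodson and Murphy \cite{DM}. Their scattering criterion needs global existence and uniform Strichartz bounds on unit time intervals. Following Zhang \cite{Zhang}, they get both by treating \eqref{NLS} as a perturbation of \eqref{critical}. So there too, concentration is excluded by quoting \cite{KM}.

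Our purpose is to prove Theorem \ref{T:main} with no input from the large data theory of \eqref{critical}. We quote only local well-posedness with the conservation laws, the dispersive and Strichartz estimates, and the inequalities of Sobolev, Hardy and Strauss. Let $u_0\in\KKK^+$ and $T=\sup I$. The cases $T<\infty$ and $T=\infty$ are treated together, in three steps.
\begin{enumerate}
\item Let $\varphi$ be the $L^2$ limit of $u(t)$ at $T$ if $T<\infty$, and let $\varphi=0$ otherwise. Mass conservation gives $\|u(t)-\varphi\|_2^2=o(T-t)$ in the first case, and trivially $o(t)$ in the second (Lemma \ref{L:limit}).
\item This is exactly what is needed to run the virial argument with radius $R$ on a time interval of length $R^2$. As a result, the time averages of $\|u(t)-\varphi\|_6$ tend to zero (Proposition \ref{P:average}).
\item A radial, $H^1$-bounded solution with this property is global and scatters (Proposition \ref{P:criterion}). No a priori space-time bound is needed.
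\end{enumerate}

Several ingredients are borrowed. The virial--Morawetz weight and its use with the radial Sobolev inequality follow Ogawa and Tsutsumi \cite{OT} and Dodson and Murphy \cite{DM}; for $T=\infty$, step (2) is essentially the estimate of \cite{DM,XZ}. Morawetz estimates at the parabolic scale go back to Bourgain \cite{Bou} and Grillakis \cite{Gri}. Duyckaerts, Kenig and Merle \cite{DKM}, working on the wave equation, subtract the regular part at the blow-up time and select times at which all one-sided averages are small. The division of the Duhamel integral into a recent and a distant past comes from Tao's scattering criterion \cite{Tao}. In (b) we use a differential inequality for the localized momentum, in the manner of \cite{BHL}. What is new, to our knowledge, is the criterion in step (3), and the use of step (1) to make the same argument give global existence.

\begin{remark}
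If the cubic term is deleted throughout, the argument proves the Kenig--Merle scattering theorem for \eqref{critical} with radial data in $H^1(\R^3)$.
\end{remark}

\begin{remark}
The proof deals with one solution at a time. In case (a) it shows that $u\in L^{10}_{t,x}\cap L^5_{t,x}(\R\times\R^3)$, but it does not bound this norm in terms of $M(u)$ and $E(u)$ alone. Such a bound is not part of Theorem \ref{T:main}.
\end{remark}

\section{Preliminaries}

Here we list the standard tools and prove Proposition \ref{P:threshold}.

\subsection{Basic inequalities}
The sharp Sobolev inequality \cite{Aub,Tal} is
\begin{equation}\label{sobolev}
S\|v\|_6^2\le\|\nabla v\|_2^2,\qquad v\in\dot H^1(\R^3),
\end{equation}
with equality for $v=W$. Since $\|\nabla W\|_2^2=\|W\|_6^6$, we have $S=\|W\|_6^4$ and $3E^c(W)=\|W\|_6^6=S^{3/2}$. By duality, $L^{6/5}\subset\dot H^{-1}$. We also use Hardy's inequality $\|v/|x|\|_2\le2\|\nabla v\|_2$.

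A radial $v\in H^1$ is continuous away from the origin and obeys the inequality of Strauss \cite{Str},
\begin{equation}\label{strauss}
|x|\,|v(x)|\lesssim\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}.
\end{equation}
Consequently, for every $R>0$,
\begin{equation}\label{exterior}
\int_{|x|\ge R}\Big(|v|^6+\frac{|v|^2}{|x|^2}\Big)dx
\lesssim \frac{\|v\|_2^4}{R^4}\,\|\nabla v\|_2^2+\frac{\|v\|_2^2}{R^2}.
\end{equation}

Finally, $|f(v)-f(w)|\lesssim(|v|^2+|w|^2+|v|^4+|w|^4)|v-w|$. For $v,w$ in a bounded subset of $H^1$ the first factor is bounded in $L^{3/2}$, so that
\begin{equation}\label{lipschitz}
\|f(v)-f(w)\|_{6/5}\lesssim\|v-w\|_6,\qquad
\|f(v)-f(w)\|_{1}\lesssim\|v-w\|_3 .
\end{equation}

\subsection{Linear estimates}
For a time interval $J$, put
\[
X(J)=(L^{10}_{t,x}\cap L^5_{t,x})(J\times\R^3),\quad
Y(J)=L^{\frac{10}3}(J;W^{1,\frac{10}3}),\quad
N(J)=L^{\frac{10}7}(J;W^{1,\frac{10}7}).
\]
Call $(q,r)$ admissible if $2<q\le\infty$ and $\frac2q+\frac3r=\frac32$.

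\begin{lemma}[\cite{Caz,KT}]\label{L:strichartz}
We have $\|e^{it\Delta}\psi\|_\infty\lesssim|t|^{-3/2}\|\psi\|_1$. If $(q,r)$ is admissible and $t_0\in J$, then, uniformly in $J$,
\[
\|v\|_{L^q(J;W^{1,r})}\lesssim\|v(t_0)\|_{H^1}+\|iv_t+\Delta v\|_{N(J)} .
\]
\end{lemma}

Take $q=10,5,8,4$ and use Sobolev embedding. This shows that the right-hand side also controls $v$ in $X(J)$, in $L^8_tL^{12}_x$ and in $L^4_tL^{24/5}_x$. Interpolating each of the last two norms with $L^\infty_tL^6_x$, we get
\begin{equation}\label{interpolation}
\|e^{it\Delta}\psi\|_{X(J)}\lesssim\|e^{it\Delta}\psi\|_{L^\infty(J;L^6)}^{1/5}\|\psi\|_{H^1}^{4/5}.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{nonlinear}
\|f(v)\|_{N(J)}\lesssim\big(\|v\|_{X(J)}^2+\|v\|_{X(J)}^4\big)\|v\|_{Y(J)} .
\end{equation}

\subsection{Local theory and the virial identity}

\begin{theorem}[{\cite[Section 3]{TVZ}}; see also \cite{Caz}]\label{T:lwp}
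For $u_0\in H^1$, problem \eqref{NLS} has a unique maximal solution $u\in C(I;H^1)$ that lies in $L^q(J;W^{1,r})$ for all admissible $(q,r)$ and compact $J\subset I$. The interval $I$ is open, mass and energy are conserved, and $u$ is radial if $u_0$ is.
\end{theorem}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. With $r=|x|$, let $\chi_R(x)=\chi(r/R)$, and let $a_R$ be the radial function given by
\[
a_R(0)=0,\qquad a_R'(r)=\int_0^r\chi(s/R)^2\,ds .
\]
Then $a_R=r^2/2$ for $r\le R$, and $\Delta a_R=\chi_R^2+2a_R'/r$. Hence
\begin{equation}\label{weight}
|\nabla a_R|\le2R,\qquad
0\le\Delta a_R\le\min\Big(3,\frac{6R}{r}\Big),\qquad
|\Delta^2a_R|\lesssim R^{-2}\mathbf 1_{\{R\le r\le2R\}} .
\end{equation}
Define
\[
P_R(v)=\Im\int\bar v\,\nabla a_R\cdot\nabla v\,dx,\qquad
\EEE_R(v)=\int_{|x|\ge R}\frac R{|x|}\Big(|v|^6+\frac{|v|^2}{|x|^2}\Big)dx .
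\]

\begin{lemma}\label{L:virial}
For a radial solution $u$ of \eqref{NLS} and any $R>0$,
\[
\frac d{dt}P_R(u)=2\int\chi_R^2\big(|\nabla u|^2-|u|^6\big)dx+\frac12\int\Delta a_R\,|u|^4\,dx+O\big(\EEE_R(u)\big),
\]
where the implicit constant depends only on $\chi$.
\end{lemma}

\begin{proof}
The local conservation law for momentum is
\[
\partial_t\Im(\bar u\,\partial_ju)=-2\sum_k\partial_k\Re(\partial_j\bar u\,\partial_ku)
+\partial_j\Big(\frac12\Delta|u|^2+\frac23|u|^6-\frac12|u|^4\Big).
\]
Test it against $\nabla a_R$, which is bounded together with its derivatives. Since $u$ is radial and $a_R''=\chi_R^2$, we find
\[
\frac d{dt}P_R(u)=\int\Big(2\chi_R^2|\nabla u|^2-\frac12\Delta^2a_R\,|u|^2-\frac23\Delta a_R\,|u|^6+\frac12\Delta a_R\,|u|^4\Big)dx .
\]
Now use \eqref{weight} and the fact that $\Delta a_R=3\chi_R^2$ for $r\le R$.
\end{proof}

\subsection{Variational estimates}

\begin{lemma}\label{L:alternative}
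Let $v\in H^1$.
\begin{enumerate}
\item[\rm(i)] If $\|v\|_6\le\|W\|_6$, then $\|v\|_6^6\le\|\nabla v\|_2^2\le3E(v)$ and $K(v)\ge\frac32\|v\|_4^4$.
\item[\rm(ii)] If $\|v\|_6>\|W\|_6$, then $\|\nabla v\|_2^2>3E^c(W)$ and $K(v)<6\big(E(v)-E^c(W)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $\|v\|_6^6\le S\|v\|_6^2\le\|\nabla v\|_2^2$, and the other claims follow from the definitions of $E$ and $K$. In case (ii), both $\|v\|_6^6$ and, by \eqref{sobolev}, $\|\nabla v\|_2^2$ exceed $3E^c(W)$. Their sum is $6E(v)-K(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:threshold}]
If $v\ne0$ and $K(v)=0$, then $v$ falls under (ii), so $E(v)>E^c(W)$. It remains to show that $m\le E^c(W)$. For $0\ne v\in H^1$ and $c,\lambda>0$,
\[
K\big(c\lambda^{1/2}v(\lambda\,\cdot)\big)=2c^2\|\nabla v\|_2^2-2c^6\|v\|_6^6+\frac{3c^4}{2\lambda}\|v\|_4^4 .
\]
This vanishes for one value $c=c_\lambda>0$, and $c_\lambda^4\to\|\nabla v\|_2^2/\|v\|_6^6$ as $\lambda\to\infty$. The corresponding energies tend to $\frac13(\|\nabla v\|_2/\|v\|_6)^3$. Since $H^1$ is dense in $\dot H^1$, the infimum of this quantity over $v$ is $\frac13S^{3/2}=E^c(W)$.
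\end{proof}

\begin{lemma}\label{L:trapping}
If $u_0\in\KKK^+$, then $\|u(t)\|_6^6\le\|\nabla u(t)\|_2^2\le3E(u_0)$ for all $t\in I$. If $u_0\in\KKK^-$, then $\|\nabla u(t)\|_2^2>3m$ for all $t\in I$.
\end{lemma}

\begin{proof}
Since $3E(u_0)<3m=\|W\|_6^6$, Lemma \ref{L:alternative}(i) shows that $\|u(t)\|_6$ never equals $\|W\|_6$. By continuity, $u(t)$ falls under the same case of that lemma for all $t\in I$. Case (i) forces $K(u_0)\ge0$, and case (ii) forces $K(u_0)<0$.
\end{proof}

\section{Part I: Finite lifespan for $\KKK^-$}

We prove Theorem \ref{T:main}(b). Let $u_0\in\KKK^-$ and choose $\delta\in(0,1)$ with $E(u_0)\le(1-\delta)m$. Put $A(t)=\|\nabla u(t)\|_2^2$. By Lemma \ref{L:trapping} we have $A>3m$, and therefore
\[
K(u)=12E(u)-4A-\frac32\|u\|_4^4\le-4\delta A .
\]
Since $\chi_R\le1$ and $\Delta a_R\le3$, Lemma \ref{L:virial} and \eqref{exterior} give
\begin{align*}
\frac d{dt}P_R(u)&\le K(u)+C\int_{|x|\ge R}\Big(|u|^6+\frac{|u|^2}{|x|^2}\Big)dx\\
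&\le-4\delta A+CR^{-4}\|u_0\|_2^4\,A+CR^{-2}\|u_0\|_2^2 .
\end{align*}
As $A>3m$, we can fix $R$ so large that the last line is at most $-\delta A$ throughout $I$. Moreover,
\[
1+P_R(u)^2\le\Big(\frac1{3m}+4R^2\|u_0\|_2^2\Big)A .
\]
Hence $\frac d{dt}\arctan P_R(u)\le-c$ on $I$ for some $c>0$, and so $|I|\le\pi/c$. \qed

\section{A criterion for global existence and scattering}\label{S:criterion}

In this section $u$ is any radial solution of \eqref{NLS} that is bounded in $H^1$ on $[0,T)$, where $T=\sup I\le\infty$. Implicit constants may depend on this bound. By the equation and \eqref{lipschitz}, $\|u_t\|_{\dot H^{-1}}\lesssim1$. The inequalities $\|v\|_2^2\le\|v\|_{\dot H^{-1}}\|v\|_{\dot H^1}$ and $\|v\|_3^2\le\|v\|_2\|v\|_6$ then give
\begin{equation}\label{holder}
\|u(t)-u(s)\|_2\lesssim|t-s|^{1/2},\qquad\|u(t)-u(s)\|_3\lesssim|t-s|^{1/4}
\end{equation}
for all $s,t\in[0,T)$.

To treat finite and infinite $T$ together, we define intervals $J_R$ of length $R^2$, and the meaning of limits in $R$, as follows:
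\begin{equation}\label{JR}
\begin{aligned}
&J_R=[T-R^2,T)&&\text{and}\quad R\to0,&&\text{if }T<\infty;\\
&J_R=[0,R^2)&&\text{and}\quad R\to\infty,&&\text{if }T=\infty.
\end{aligned}
\end{equation}

\begin{proposition}\label{P:criterion}
Suppose that there is $\varphi\in H^1$, with $\varphi=0$ if $T=\infty$, such that
\begin{equation}\label{average}
\frac1{R^2}\int_{J_R}\|u(t)-\varphi\|_6\,dt\longrightarrow0 .
\end{equation}
Then $T=\infty$, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $g(t)=\|u(t)-\varphi\|_6$, a bounded continuous function, and let $\eps\in(0,1)$. The constants below depend only on the $H^1$ bounds for $u$ and $\varphi$.

\medskip\noindent\textbf{Step 1: Choice of a good time.}
We find $0\le t_0<t_1<T$ such that
\begin{gather}
\int_s^{t_1}g(\tau)\,d\tau\le\eps(t_1-s)\quad\text{for all }s\in[t_0,t_1],\label{good1}\\
\big\|e^{i(t-t_0)\Delta}u(t_0)\big\|_{X([t_1,T))}\le\eps,\label{good2}\\
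\big\|(e^{i(t_1-t_0)\Delta}-1)f(\varphi)\big\|_{\dot H^{-1}}\le\eps.\label{good3}
\end{gather}
Put $G(t)=\int_0^tg-\eps t$. If $T=\infty$, take $t_0=0$. Then \eqref{good3} is trivial, and $G(T-)=-\infty$ by \eqref{average}. If $T<\infty$, take $t_0$ so close to $T$ that \eqref{good3} holds for every $t_1\in(t_0,T)$ and that $\int_t^Tg<\eps(T-t)$ for every $t\in[t_0,T)$. This is possible by the strong continuity of $e^{it\Delta}$ on $\dot H^{-1}$ and by \eqref{average}. In both cases,
\[
G(t)>G(T-)\quad\text{for all }t\in[t_0,T).
\]
By Lemma \ref{L:strichartz} there is $b\in(t_0,T)$ such that \eqref{good2} holds whenever $b\le t_1<T$. Pick a number $\ell$ with $G(T-)<\ell<\min_{[t_0,b]}G$, and let $t_1$ be the first time after $t_0$ at which $G=\ell$. Then $t_1>b$, and $G(t_1)\le G(s)$ for $s\in[t_0,t_1]$, which is \eqref{good1}. Letting $s\to t_1$ in \eqref{good1}, we also get $g(t_1)\le\eps$.

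\medskip\noindent\textbf{Step 2: The free evolution of $u(t_1)$ is small.}
For $t_0\le\alpha\le\beta\le t_1$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\int_\alpha^\beta e^{i(t-s)\Delta}f(u(s))\,ds=ie^{i(t-\beta)\Delta}u(\beta)-ie^{i(t-\alpha)\Delta}u(\alpha),
\end{equation}
where the integral is taken in $\dot H^{-1}$. Thus the integral is a free wave whose $H^1$ norm is $O(1)$. Call it $z(t)$ when $[\alpha,\beta]=[t_0,t_1]$. We claim that
\begin{equation}\label{claim}
\|z(t)\|_6\lesssim\eps^{1/12}\quad\text{for all }t\ge t_1 .
\end{equation}

Fix $t\ge t_1$. We compare the nonlinearity with its value $F=f(u(t_1))$ at the good time. By Plancherel's theorem,
\begin{equation}\label{frozen}
\Big\|\int_\alpha^\beta e^{i(t-s)\Delta}F\,ds\Big\|_{\dot H^1}=\big\|(e^{i(\beta-\alpha)\Delta}-1)F\big\|_{\dot H^{-1}} .
\end{equation}
This is always $O(1)$. For $[\alpha,\beta]=[t_0,t_1]$ it is $O(\eps)$, by \eqref{good3} and the bound $\|F-f(\varphi)\|_{\dot H^{-1}}\lesssim g(t_1)\le\eps$. For an interval $J\subset[t_0,t_1]$, define the radial function
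\[
D_J=\int_Je^{i(t-s)\Delta}\big(f(u(s))-F\big)\,ds\in\dot H^{-1},
\]
and let $D=D_{[t_0,t_1]}$. From \eqref{duhamel} and \eqref{frozen} we obtain
\begin{equation}\label{DJ}
\|D_J\|_{\dot H^1}\lesssim1\quad\text{for every }J,\qquad\|z(t)-D\|_6\lesssim\eps .
\end{equation}
In particular, each $D_J$ belongs to $H^1$ and is continuous away from the origin.

Given $h>0$, split $[t_0,t_1]$ into the part $J'$ where $t_1-s\le h$ and the part $J''$, possibly empty, where $t_1-s>h$. For the first part, \eqref{lipschitz} and \eqref{good1} give
\[
\|D_{J'}\|_{\dot H^{-1}}\lesssim\int_{J'}\big(g(s)+g(t_1)\big)\,ds\le2\eps h .
\]
Interpolating with \eqref{DJ}, we get $\|D_{J'}\|_2\lesssim(\eps h)^{1/2}$. For the second part, the dispersive estimate, \eqref{lipschitz} and \eqref{holder} give
\[
\|D_{J''}\|_\infty\lesssim\int_{J''}\frac{\|u(s)-u(t_1)\|_3}{(t-s)^{3/2}}\,ds
\lesssim\int_{J''}\frac{ds}{(t_1-s)^{5/4}}\lesssim h^{-1/4}.
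\]
Applying \eqref{strauss} to $D_{J'}$, we conclude that
\[
|D(x)|\lesssim\frac{(\eps h)^{1/4}}{|x|}+h^{-1/4}\qquad\text{for all }x\ne0\text{ and all }h>0 .
\]
The choice $h=\eps^{-1/2}|x|^2$ yields $|D(x)|\lesssim\eps^{1/8}|x|^{-1/2}$. By Hardy's inequality and \eqref{DJ},
\[
\|D\|_6^6\lesssim\eps^{1/2}\int\frac{|D|^2}{|x|^2}\,dx\lesssim\eps^{1/2}.
\]
This proves \eqref{claim}. Combining it with \eqref{interpolation}, \eqref{good2} and \eqref{duhamel}, we arrive at
\begin{equation}\label{small}
\big\|e^{i(t-t_1)\Delta}u(t_1)\big\|_{X([t_1,T))}\lesssim\eps^{1/60}.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $J=[t_1,\tau]$ with $\tau<T$, and let $\rho(\tau)=\|u\|_{X(J)}$. By Lemma \ref{L:strichartz}, \eqref{nonlinear} and \eqref{small},
\[
\|u\|_{Y(J)}\lesssim1+(\rho^2+\rho^4)\|u\|_{Y(J)},\qquad
\rho\lesssim\eps^{1/60}+(\rho^2+\rho^4)\|u\|_{Y(J)} .
\]
Hence there is $\rho_0>0$, independent of $\eps$, such that $\rho\le\rho_0$ implies $\|u\|_{Y(J)}\lesssim1$ and $\rho\lesssim\eps^{1/60}$. The function $\rho$ is continuous and vanishes at $t_1$. For small $\eps$, these bounds therefore hold for all $\tau<T$, and $f(u)\in N([t_1,T))$. It follows that the Strichartz norms of $u$ on $[t_1,T)$ are finite, and that
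\[
\big\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\big\|_{H^1}\lesssim\|f(u)\|_{N([s,t])}\to0\quad\text{as }s,t\to T .
\]
So $e^{-it\Delta}u(t)$ converges in $H^1$. If $T$ were finite, $u(t)$ would converge as well, and Theorem \ref{T:lwp} applied to the limit would continue $u$ beyond $T$. Thus $T=\infty$.
\end{proof}

\section{Part II: Global existence and scattering for $\KKK^+$}

Let $u_0\in\KKK^+$ and $T=\sup I$. By Lemma \ref{L:trapping} and mass conservation, $u$ is bounded in $H^1$, so we are in the setting of Section \ref{S:criterion}. It remains to verify \eqref{average}. All limits in $R$ are understood as in \eqref{JR}.

\subsection{The limiting function}

\begin{lemma}\label{L:limit}
There is a radial $\varphi\in H^1$, with $\varphi=0$ if $T=\infty$, such that
\[
\sup_{t\in J_R}\|u(t)-\varphi\|_2=o(R).
\]
\end{lemma}

\begin{proof}
For $T=\infty$ this follows from mass conservation. Let $T<\infty$. By \eqref{holder}, $u(t)$ converges in $L^2\cap L^3$ as $t\to T$, and hence weakly in $H^1$, to a radial $\varphi\in H^1$. By \eqref{lipschitz}, $f(u(t))$ is bounded in $L^{6/5}$ and tends to $f(\varphi)$ in $L^1$, hence weakly in $L^{6/5}$. Mass conservation gives $\|\varphi\|_2=\|u(t)\|_2$. Using this and then the equation,
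\begin{align*}
\|u(t)-\varphi\|_2^2&=2\Re\int\big(\varphi-u(t)\big)\bar\varphi\,dx\\
&=2\int_t^T\Im\int\big(\nabla u(s)\cdot\nabla\bar\varphi+f(u(s))\bar\varphi\big)\,dx\,ds .
\end{align*}
As $s\to T$, the inner integral tends to $\int(|\nabla\varphi|^2-|\varphi|^6+|\varphi|^4)\,dx$, which is real. Therefore $\|u(t)-\varphi\|_2^2=o(T-t)$.
\end{proof}

\subsection{The virial estimate at the parabolic scale}

\begin{proposition}\label{P:average}
The function $\varphi$ of Lemma \ref{L:limit} satisfies \eqref{average}.
\end{proposition}

\begin{proof}
By Lemma \ref{L:trapping}, $\|u\|_6^4\le\theta S$ with $\theta=(E(u_0)/m)^{2/3}<1$. H\"older's inequality gives
\[
\int\chi_R^2|u|^6\,dx\le\|u\|_6^4\|\chi_Ru\|_6^2\le\theta S\|\chi_Ru\|_6^2 .
\]
An integration by parts and \eqref{sobolev} give
\[
\int\chi_R^2|\nabla u|^2\,dx=\|\nabla(\chi_Ru)\|_2^2+\int\chi_R\Delta\chi_R\,|u|^2\,dx\ge S\|\chi_Ru\|_6^2-C\EEE_R(u).
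\]
The quartic term in Lemma \ref{L:virial} is nonnegative, so
\begin{equation}\label{coercive}
2(1-\theta)S\|\chi_Ru\|_6^2\le\frac d{dt}P_R(u)+C\EEE_R(u).
\end{equation}

Let $w=u-\varphi$. The following estimates are uniform in $t\in J_R$. By \eqref{exterior} and Lemma \ref{L:limit},
\[
\EEE_R(w)+\|(1-\chi_R)w\|_6=o(1).
\]
We also have
\[
\EEE_R(\varphi)+\|\chi_R\varphi\|_6=o(1).
\]
Indeed, either $\varphi=0$, or $R\to0$ and dominated convergence applies, because $|\varphi|^6+|\varphi|^2/|x|^2$ is integrable. Now $\EEE_R(u)\lesssim\EEE_R(w)+\EEE_R(\varphi)$ and $w=\chi_Ru-\chi_R\varphi+(1-\chi_R)w$. Thus \eqref{coercive} implies
\begin{equation}\label{differential}
(1-\theta)S\|w\|_6^2\le\frac d{dt}P_R(u)+o(1).
\end{equation}

To control the boundary terms, we integrate by parts:
\[
P_R(u)-P_R(\varphi)=\Im\int\bar w\,\big(\nabla a_R\cdot\nabla(u+\varphi)+\varphi\,\Delta a_R\big)\,dx .
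\]
By \eqref{weight} and Hardy's inequality this is $O(R\|w\|_2)$, which is $o(R^2)$ by Lemma \ref{L:limit}. So $P_R(u(t))$ varies by $o(R^2)$ on $J_R$. Integrating \eqref{differential}, we obtain
\[
\int_{J_R}\|w(t)\|_6^2\,dt=o(R^2),
\]
and \eqref{average} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(a)}]
By Propositions \ref{P:average} and \ref{P:criterion}, $\sup I=\infty$ and $u$ scatters in $H^1$ as $t\to+\infty$. For negative times, apply this to the solution $\overline{u(-t)}$, whose initial value also lies in $\KKK^+$.
\end{proof}

\end{document}
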